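# Dark-State Catalysis without Resolved Dark States: Exact Rates and a Sharp Limit on Ensemble Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark modes formed under vibrational strong coupling have been predicted to speed up electron transfer by cooling the hot product. That prediction covers a few dozen molecules and requires homogeneous linewidths smaller than the dark-mode spacings. Here we solve the cooling kinetics for any number $N$ of molecules, keeping all coherences, and show that this condition is unnecessary. Pure dephasing drives the catalysis even when the dark modes are exactly degenerate. The enhancement remains of order one until $N$ is comparable to the product of the vibrational linewidth and lifetime. We also prove a ceiling on the mean rate in any $M$-mode cavity, independent of coupling strengths, detunings and losses. It is attained asymptotically for both homogeneous and inhomogeneous lines.

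---

Several experiments report that ground-state reactions change rate when a molecular vibration is strongly coupled to an infrared cavity [1], while others find no change [2]. The main difficulty for a theory of this vibrational strong coupling (VSC) is the size of the ensemble. One cavity mode and $N$ molecules form only two polaritons, and the other $N-1$ modes are dark.

Du and Yuen-Zhou proposed that the dark modes themselves act as the catalyst [3]. With static disorder, each dark mode spreads over two or three molecules [4]. A hot product then reverts to reactant less often, and the simulations of Ref. [3] gave a rate increase of about 50% for $8\le N\le32$. Those simulations use the secular approximation, which discards coherences between dark modes. Its authors estimated that it fails beyond $N\approx70$, even for a bath chosen to cause no dephasing at zero frequency.

Later work has clarified parts of the problem. Rate changes in other reaction models become negligible at large $N$ [5]. Dubail *et al.* solved the closed, statically disordered system at large $N$ and found an escape rate for local excitations that saturates with coupling strength [6]. Related transfer rates follow from Green's-function and golden-rule theories [7,8]. Dephasing is known to populate dark states [9], and numerically exact dynamics now reaches $N\sim100$ [10]. Golden-rule rate changes have been bounded over interaction operators for a given cavity [11]. To our knowledge, these works give neither the reaction rate when the dark modes overlap spectrally nor a nonperturbative limit valid for every cavity.

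In this Letter, we derive both. Overlapping dark modes still catalyze the reaction, and the dephasing that invalidates the secular theory supplies the extra cooling. The admissible ensemble size is set by the population lifetime $T_1$ rather than the coherence time $T_2$, and no cavity improves on this scaling. Proofs are in the Supplemental Material (§S1–§S7).

Consider $N$ vibrations $|j\rangle$ with frequencies $\omega_j$, and $M$ cavity modes with Hamiltonian $H_c$. A vector $v_j\in\mathbb C^M$ lists the couplings of molecule $j$ to the modes. With $\hbar=1$, the one-quantum Hamiltonian is

$$
H=\sum_j\omega_j|j\rangle\langle j|+H_c+\sum_j\big(|v_j\rangle\langle j|+\text{h.c.}\big).
$$

Each vibration decays at rate $\gamma=1/T_1>0$ and undergoes white-noise pure dephasing [12] at rate $\phi$. Its homogeneous full width is $\Delta=\gamma+\phi=2/T_2$. Cavity loss is described by a positive matrix $K$ with smallest eigenvalue $\kappa>0$.

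Molecule $r$ reacts according to the analytical scheme of Ref. [3]. The reactant, with population $p_R$, forms the hot product $|r\rangle$ at rate $k_f$. The hot product reverts at rate $k_b$, and it becomes stable once the quantum is lost. As in that scheme, we neglect the frequency dependence of $k_f$ and $k_b$, and the direct path to the cold product. Unlike Ref. [3], we keep the full density matrix $\rho$ of the hot product:

$$
\begin{aligned}
\dot\rho&=-i\big(H_{\rm e}\rho-\rho H_{\rm e}^\dagger\big)+\phi\sum_j\rho_{jj}|j\rangle\langle j|+k_fp_R|r\rangle\langle r|,\\
\dot p_R&=-k_fp_R+k_b\rho_{rr}.
\end{aligned}\tag{1}
$$

Here $H_{\rm e}=H-\frac i2(\Delta\,\Pi+k_b|r\rangle\langle r|+K)$, and $\Pi$ projects onto the vibrations. We abbreviate $\Delta_r=\Delta+k_b$ and $u=\Delta+k_b/2$. Large ensembles also contain thermal quanta. In §S7 we bound their effect independently of $N$.

Let $\tau$ be the mean time that a quantum created in $|r\rangle$ spends there before it is lost or the reaction reverses. Define the added cooling rate $\Gamma$ by $1/\tau=\gamma+k_b+\Gamma$. For slow activation, $k_f\ll\gamma,\kappa$, the reaction rate is $k_f(1-k_b\tau)$, so

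$$
k_{\rm VSC}=k_f\frac{\gamma+\Gamma}{\gamma+\Gamma+k_b},\qquad
\frac{k_{\rm VSC}}{k_{\rm bare}}-1=\frac{k_b\,\Gamma}{\gamma(\gamma+k_b+\Gamma)}.\tag{2}
$$

For every $N$ and every disorder realization, $\Gamma\ge0$ and

$$
\tau=\big[T(1-\phi T)^{-1}\big]_{rr},\qquad T_{ij}=\int_0^\infty\big|\langle i|e^{-iH_{\rm e}t}|j\rangle\big|^2dt.\tag{3}
$$

The analytical rate of Ref. [3] is recovered in the secular limit (§S1).

We first take the case farthest from that limit: identical molecules, each coupled with strength $g$ to one resonant mode. The dark modes then have zero spacing. With $g_s^2=(N-1)g^2$, the exact result is (§S2)

$$
\frac{2g^2}{\Gamma}=\frac{\Delta_r+\kappa}{2}+\frac{2g^2}{\kappa}+\frac{g_s^2}{u}
-\frac{g^2g_s^2\left(\frac2\kappa+\frac1u\right)^2}{\frac{\Delta+\kappa}{2}+2g_s^2\left(\frac1\Delta+\frac1\kappa\right)+\frac{g^2}{u}+\frac{2g^2\phi}{\gamma\Delta}}.\tag{4}
$$

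For large $N$, strong collective coupling $G=g\sqrt N$ and $k_b\ll\Delta$, this becomes $\Gamma\simeq2\Delta/N$. Although $\Gamma$ falls as $1/N$, its prefactor is the linewidth, whereas it competes in Eq. (2) only with $\gamma$ and $k_b$.

As an illustration, take the values $G=80\ \text{cm}^{-1}$, $\kappa=1\ \text{ps}^{-1}$ and $\gamma=k_b=0.01\ \text{ps}^{-1}$ from Ref. [3]. Let its $24\ \text{cm}^{-1}$ line be entirely homogeneous, so $\Delta\approx4.5\ \text{ps}^{-1}$. Substitution in Eqs. (2) and (4) gives enhancements of 92% at $N=32$ and 52% at $N=400$. For a hypothetical vibration with $\gamma^{-1}=k_b^{-1}=1\ \mu\text{s}$ and the same linewidth, the enhancement is 81% at $N=10^6$.

White noise can excite the polaritons at any Rabi splitting, which a real solvent cannot. We therefore also solve the opposite case, in which the bath cannot bridge the splitting and all processes are projected onto the dark subspace. With $q=1-1/N$, the dark channel alone contributes (§S3)

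$$
k_{\rm dark}=k_f\,\frac{q\,(\gamma+\phi/N)}{\gamma+\phi/N+k_b\left[q+\phi/(N^2\gamma)\right]}.\tag{5}
$$

At large $N$ this is Eq. (2) with $\Gamma=\phi/N$. For the first parameter set above, it exceeds the bare rate by 52% at $N=200$. The catalysis thus needs neither static disorder, polariton population nor cavity leakage. The dark part of $|r\rangle$ has amplitude $-1/N$ on every other molecule, and dephasing turns these small amplitudes into real transfer. This is an instance of dephasing-assisted transport [13].

Next, we allow arbitrary frequencies and couplings. Define

$$
\Gamma_0=-2\,{\rm Im}\;v_r^\dagger\Big[\omega_r-H_c+\tfrac i2(\Delta_r+K)-\sum_{j\ne r}\frac{v_jv_j^\dagger}{\omega_r-\omega_j+iu}\Big]^{-1}v_r.\tag{6}
$$

This has the golden-rule form familiar from Refs. [6–8]. We can control its error for each realization. Let $g=\max_j\|v_j\|$ and suppose that $\epsilon=4g^2/(\kappa\Delta_r)<1$. Then (§S4)

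$$
\Big(\frac{1-\epsilon}{1+\epsilon}\Big)^2\Big[1-(1+\epsilon)\frac{\epsilon^2\Delta_r}{\gamma}\Big]\Gamma_0\le\Gamma\le\Big(\frac{1+\epsilon}{1-\epsilon}\Big)^2\Gamma_0.\tag{7}
$$

No level spacing appears in this estimate.

Now take one mode of frequency $\omega_c$, equal couplings, and frequencies drawn independently from a density $P(\omega)$. Let $N\to\infty$ with $G$, $\kappa$, $\phi>0$, $N\gamma$ and $Nk_b$ fixed. Both $\epsilon$ and $\epsilon^2/\gamma$ are $O(1/N)$, so Eq. (7) and the law of large numbers give, almost surely,

$$
N\Gamma\to-2G^2\,{\rm Im}\Big[\omega_r-\omega_c+\tfrac i2(\phi+\kappa)-G^2\!\int\!\frac{P(\omega)\,d\omega}{\omega_r-\omega+i\phi}\Big]^{-1}>0.\tag{8}
$$

Equation (2) depends only on ratios of rates. The enhancement therefore tends to a positive constant, while the ratio of linewidth to dark-mode spacing diverges. This limit describes increasingly long-lived vibrations. For a fixed molecule, the effect eventually falls as $1/N$, in line with Ref. [5].

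For a Lorentzian $P$ of full width $\Delta_s$, centered at $\bar\omega$, the average of Eq. (8) over $\omega_r$ is

$$
\frac{2G^2b}{(\omega_c-\bar\omega)^2+b^2},\qquad b=\frac{\Delta_t+\kappa}{2}+\frac{G^2}{\Delta_t},\qquad\Delta_t=\phi+\Delta_s.\tag{9}
$$

Homogeneous and inhomogeneous widths enter only through their sum. The mean cooling rate peaks at resonance and saturates at $2\Delta_t/N$ as $G$ grows.

We now ask whether a different cavity could do better. Let the $\omega_j$ lie in an interval of width $W$, and define

$$
h_r=v_r^\dagger S_r^{-1}v_r,\qquad S_r=\sum_j\frac{u^2}{u^2+(\omega_r-\omega_j)^2}\,v_jv_j^\dagger,\tag{10}
$$

with the inverse taken on the span of the $v_j$. For one mode and equal couplings, $1/h_r$ counts the molecules within about a linewidth of molecule $r$. For all $H_c$, $K$ and $v_j$, we prove in §S5 that

$$
\Gamma\le\Delta_r\big[(1-h_r)^{-2}-1\big],\qquad\sum_rh_r\le M\,C(W/u).\tag{11}
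$$

The explicit function $C$ of Eq. (S8) satisfies $C(0)=1$, $C(x)\le1+x$, and $C(x)\sim x/\pi$ for large $x$. Averaging over which molecule reacts, we obtain for $N>MC$

$$
\overline{k}_{\rm VSC}\le k_f\frac{\gamma+\Gamma_*}{\gamma+\Gamma_*+k_b},\qquad
\Gamma_*=\Delta_r\Big[\Big(1-\frac{MC}{N}\Big)^{-2}-1\Big].\tag{12}
$$

This ceiling contains no coupling strength, detuning or cavity loss rate. For $N\gg MC$ and $k_b\ll\Delta$,

$$
\Gamma_*\simeq\frac{2M}{N}\times\begin{cases}\Delta,&W\ll\Delta,\\ W/\pi,&W\gg\Delta.\end{cases}\tag{13}
$$

Both constants are attained asymptotically by explicit systems (§S5). In the $N=400$ example, Eq. (4) gives $\Gamma=0.0213\ \text{ps}^{-1}$ and the ceiling is $\Gamma_*=0.0226\ \text{ps}^{-1}$. No single-mode cavity can raise the mean rate of that ensemble appreciably further.

The limit on ensemble size is not peculiar to white noise or to independent molecules. Set $\phi=0$ and replace the molecular block of $H$ by any Hermitian matrix $D(t)$ whose eigenvalues span at most $W$ at each time. This includes bounded spectral diffusion with arbitrary memory and direct intermolecular coupling. Let $Y_r=1-k_b\tau$ be the probability that the hot product of molecule $r$ is stabilized. If $\kappa\ge\gamma$, then for every history $D(t)$ (§S6)

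$$
\frac1N\sum_r\big|Y_r^{\rm VSC}-Y_r^{\rm bare}\big|\le\frac{6M}{N}\,\eta(1+\eta)^2\Big(1+\frac W\gamma\Big),\qquad\eta=\frac{k_b}{\gamma}.\tag{14}
$$

This bound restricts suppression as well as catalysis.

In conclusion, dark-state catalysis does not require spectrally resolved dark states. Within Eq. (1), for $\gamma\lesssim k_b\lesssim\Delta$, an order-one enhancement of the mean rate is achievable when, and only when,

$$
N/M\lesssim(\Delta+W)\,T_1 .
$$

This replaces the secular condition $N\lesssim WT_2$ and enlarges the admissible ensemble by at least a factor of order $T_1/T_2$. It favors long-lived, strongly dephased vibrations in small cavities. It also excludes this mechanism in other settings: for $(\Delta+W)T_1=10^3$, $N/M=10^6$ and $k_b\ll\Delta$, the mean enhancement is at most about 0.2%. Our results assume harmonic modes, the rotating-wave approximation and classical frequency noise. They do not constrain mechanisms in which the cavity changes $k_f$ or $k_b$.

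---

# Supplemental Material

## S1. Kinetic model

Evolve $\rho(0)=|r\rangle\langle r|$ under Eq. (1) without the source term. Put $X=\int_0^\infty\rho\,dt$, so that $\tau=X_{rr}$. Integrating the equation of motion gives

$$
-|r\rangle\langle r|=-i(H_{\rm e}X-XH_{\rm e}^\dagger)+\phi\sum_jX_{jj}|j\rangle\langle j|.\tag{S1}
$$

Its trace is $1=k_b\tau+\gamma\sum_jX_{jj}+{\rm tr}(KX)$. Since $X\ge0$, we have $1\ge(k_b+\gamma)\tau$, that is, $\Gamma\ge0$. Equality holds without the cavity.

Each forward transition yields stable product with probability $Y=1-k_b\tau$. On average there are $1/Y$ attempts, each lasting $1/k_f+{\rm tr}X$. The mean reaction time is therefore exactly $1/(k_fY)+{\rm tr}X/Y$. The trace identity bounds the second term by $1/\min(\gamma,\kappa)$. Thus $k_fY$ is the rate up to a relative error of at most $k_f/\min(\gamma,\kappa)$, which gives Eq. (2).

Treating the dephasing term in Eq. (S1) as a source gives $X_{ii}=T_{ir}+\phi\sum_jT_{ij}X_{jj}$. Accounting for the norm lost under $e^{-iH_{\rm e}t}$ gives

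$$
\Delta\sum_iT_{ij}+k_bT_{rj}\le1.\tag{S2}
$$

The columns of $\phi T$ therefore sum to at most $\phi/\Delta<1$. Hence $1-\phi T$ is invertible, and Eq. (3) follows.

To connect with Ref. [3], discard the coherences between eigenmodes $\alpha$ of $H$, whose amplitudes on the vibrations are $c_{\alpha j}$. For $\phi=0$ and $K=\gamma$, one finds

$$
Y=\sum_\alpha|c_{\alpha r}|^2\frac{\gamma}{\gamma+|c_{\alpha r}|^2k_b}.
$$

The dark terms give the analytical rate of that work. For $\phi>0$, modes also exchange population at rates $\phi\sum_j|c_{\alpha j}|^2|c_{\alpha'j}|^2$. These are its scattering rates with a flat bath spectrum in place of a super-Ohmic one.

## S2. Analytical rate: identical molecules

Let $|s\rangle$ be the normalized symmetric combination of the molecules $j\ne r$, and let $|c\rangle$ be the photon. The span of $|r\rangle,|s\rangle,|c\rangle$ is invariant under $H_{\rm e}$. By symmetry, the other $N-1$ molecules share equally their total time-integrated population $n$.

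At resonance, ${\rm Im}X_{rs}$, ${\rm Re}X_{rc}$ and ${\rm Re}X_{sc}$ obey source-free damped equations and vanish. Write $X_{rs}=x$, $X_{rc}=iy$ and $X_{sc}=iz$. Equation (S1) becomes

$$
\begin{aligned}
1&=(\gamma+k_b)\tau+2gy, & \gamma n&=-2g_sz,\\
\Delta X_{ss}&=\phi n/(N-1)-2g_sz, & \kappa X_{cc}&=2(gy+g_sz),\\
ux&=-(gz+g_sy), & \tfrac12(\Delta+\kappa)z&=g_s(X_{ss}-X_{cc})+gx,\\
\tfrac12(\Delta_r+\kappa)y&=g(\tau-X_{cc})+g_sx. &&
\end{aligned}
$$

The first equation gives $\Gamma=2gy/\tau$. Let $a=2/\kappa+1/u$, and let $E$ be the denominator of the last term in Eq. (4). Eliminating $n$, $X_{ss}$, $X_{cc}$ and $x$ leaves

$$
Ez=-gg_say,\qquad
g\tau=\Big[\frac{\Delta_r+\kappa}{2}+\frac{2g^2}{\kappa}+\frac{g_s^2}{u}\Big]y+gg_saz.
$$

Since $2g^2/\Gamma=g\tau/y$, this proves Eq. (4).

## S3. Analytical rate: dark modes alone

For identical molecules, let $Q$ project onto the dark subspace and set $|j'\rangle=Q|j\rangle$. Then $\langle i'|j'\rangle=\delta_{ij}-1/N$ and $\sum_j|j'\rangle\langle j'|=Q$. Projecting the jump operators gives

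$$
\dot\rho=\phi\sum_j\rho_{jj}|j'\rangle\langle j'|-(q\phi+\gamma)\rho-\frac{k_b}{2}\big\{|r'\rangle\langle r'|,\rho\big\},\qquad\rho(0)=|r'\rangle\langle r'|.
$$

Because $|\langle r'|j'\rangle|^2=(1-2/N)\delta_{rj}+1/N^2$, the variables $p=\rho_{rr}$ and $m={\rm tr}\rho$ obey closed equations:

$$
\dot p=-(\gamma+\phi/N+qk_b)\,p+\phi m/N^2,\qquad\dot m=-\gamma m-k_bp.
$$

The initial values are $p(0)=q^2$ and $m(0)=q$. Integrate both equations over $t\ge0$ and solve for the stabilized fraction $\gamma\int m\,dt$. Multiplying it by $k_f$ gives Eq. (5).

## S4. Analytical rate: large disordered ensembles

Put $d_j(z)=z-\omega_j+i\Delta/2$ for $j\ne r$, and $d_r(z)=z-\omega_r+i\Delta_r/2$. For ${\rm Im}\,z\ge0$, define

$$
B(z)=z-H_c+\frac{iK}{2}-\sum_{j\ne r}\frac{v_jv_j^\dagger}{d_j(z)},\qquad\Sigma(z)=v_r^\dagger B(z)^{-1}v_r.
$$

Block inversion of $\mathcal G=(z-H_{\rm e})^{-1}$ gives

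$$
\mathcal G_{rr}=\frac1{d_r-\Sigma},\qquad
\mathcal G_{rj}=\frac{v_r^\dagger\tilde B^{-1}v_j}{d_rd_j}\quad(j\ne r),
$$

where $\tilde B=B-v_rv_r^\dagger/d_r$. The imaginary parts of $B$ and $\tilde B$ are at least $\kappa/2$, so their inverses have norm at most $2/\kappa$. In particular, $|\Sigma|\le\epsilon\Delta_r/2$ and ${\rm Im}\,\Sigma\le0$.

With $z_r=\omega_r+i\Delta_r/2$, Eq. (6) reads $\Gamma_0=-2\,{\rm Im}\,\Sigma(z_r)$. We compare both $\Gamma$ and $\Gamma_0$ with the escape rate $\Lambda=1/T_{rr}-\Delta_r$.

*Escape from the reactive mode.* Parseval's identity gives $T_{rr}=\int|\mathcal G_{rr}|^2d\omega/2\pi$. The spectral sum rule gives

$$
1=\int(-2\,{\rm Im}\,\mathcal G_{rr})\frac{d\omega}{2\pi}=\int(\Delta_r-2\,{\rm Im}\,\Sigma)\,|\mathcal G_{rr}|^2\frac{d\omega}{2\pi}.
$$

Thus $\Lambda$ is the average of $-2\,{\rm Im}\,\Sigma(\omega)\ge0$ with weight $|d_r-\Sigma|^{-2}$. By Poisson's integral formula, $\Gamma_0$ is the average of the same function with weight $|d_r|^{-2}$. Since $|\Sigma/d_r|\le\epsilon$, comparison of the normalized weights yields

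$$
\Big(\frac{1-\epsilon}{1+\epsilon}\Big)^2\Gamma_0\le\Lambda\le\Big(\frac{1+\epsilon}{1-\epsilon}\Big)^2\Gamma_0,\qquad\Lambda\le\epsilon\Delta_r.\tag{S3}
$$

*Return to the reactive mode.* For $j\ne r$, we have $|\mathcal G_{rj}|\le\epsilon/|d_j|$, so $T_{rj}\le\epsilon^2/\Delta$. Let $x_j=[T(1-\phi T)^{-1}]_{rj}\ge0$, so that $x_r=\tau$. These numbers satisfy

$$
x_j=(1+\phi\tau)T_{rj}+\phi\sum_{i\ne r}x_iT_{ij}.\tag{S4}
$$

Let $x_*=\max_{j\ne r}x_j$. Equations (S2) and (S4) give $x_*\le(1+\phi\tau)\epsilon^2/\Delta+(\phi/\Delta)x_*$. Hence $x_*\le(1+\phi\tau)\epsilon^2/\gamma$.

Equation (S2) also gives $\phi\sum_{i\ne r}T_{ir}\le1-\Delta_rT_{rr}=\Lambda T_{rr}$. Setting $j=r$ in Eq. (S4), we obtain

$$
T_{rr}\le\frac{\tau}{1+\phi\tau}\le T_{rr}\Big(1+\frac{\Lambda\epsilon^2}{\gamma}\Big).
$$

The middle expression equals $1/(\Delta_r+\Gamma)$. Therefore

$$
\Lambda\big[1-(\Delta_r+\Lambda)\epsilon^2/\gamma\big]\le\Gamma\le\Lambda.\tag{S5}
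$$

The upper bound holds for any $\epsilon$. Equations (S3) and (S5), together with $\Gamma\ge0$, prove Eq. (7).

For Lorentzian disorder, the integral in Eq. (8) equals $(\omega_r-\bar\omega+i\phi+i\Delta_s/2)^{-1}$. The inverse bracket is bounded and analytic for ${\rm Im}\,\omega_r\ge0$. Averaging over $\omega_r$ therefore replaces it by $\bar\omega+i\Delta_s/2$, which gives Eq. (9).

## S5. Upper bound on the rate in any cavity

*Bound for one molecule.* Let $y=B(z_r)^{-1}v_r$ and $\Sigma=\Sigma(z_r)=v_r^\dagger y$. Write $L_{rj}=u^2/[u^2+(\omega_r-\omega_j)^2]$. Since $d_j(z_r)=\omega_r-\omega_j+iu$ for $j\ne r$,

$$
\frac1u\sum_{j\ne r}L_{rj}|v_j^\dagger y|^2\le y^\dagger\,{\rm Im}B(z_r)\,y=-{\rm Im}\,\Sigma\le|\Sigma|.
$$

The Cauchy–Schwarz inequality then gives

$$
|\Sigma|^2\le h_r\,y^\dagger S_ry\le h_r\big(|\Sigma|^2+u|\Sigma|\big).
$$

We have $h_r\le1$ because $S_r\ge v_rv_r^\dagger$. For $h_r=1$ there is nothing to prove. Otherwise $|\Sigma|\le uh_r/(1-h_r)$, and $u\le\Delta_r$ implies $\Delta_r+|\Sigma|\le\Delta_r/(1-h_r)$.

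Now apply Cauchy–Schwarz to $\mathcal G_{rr}(z_r)=-i\int_0^\infty e^{iz_rt}\langle r|e^{-iH_{\rm e}t}|r\rangle\,dt$. This gives

$$
\Delta_rT_{rr}\ge\Delta_r^2|\mathcal G_{rr}(z_r)|^2=\frac{\Delta_r^2}{|i\Delta_r-\Sigma|^2}\ge(1-h_r)^2.\tag{S6}
$$

With $\Gamma\le\Lambda$, this is the first inequality in Eq. (11).

*Sum over molecules.* For $M=1$, $\sum_rh_r$ has the form of a similarity-sensitive diversity of order zero [14]. The following argument applies to any $M$.

Let $\ell_j(\omega)$ be the unit-area Lorentzian of full width $u$ centered at $\omega_j$. Then $\int\ell_r\ell_j\,d\omega=L_{rj}/(\pi u)$. With $A(\omega)=\sum_j\ell_j(\omega)v_jv_j^\dagger$, it follows that $S_r=\pi u\int\ell_rA\,d\omega$.

Choose any $f\ge0$ with $\int f\ell_j\,d\omega\ge1$ for all $j$, and put $\xi=S_r^{-1}v_r$. Two applications of Cauchy–Schwarz give

$$
h_r\le\int f\ell_r\,v_r^\dagger\xi\,d\omega
\le\Big(\int f^2\ell_r\,v_r^\dagger A^{-1}v_r\,d\omega\Big)^{1/2}\Big(\int\ell_r\,\xi^\dagger A\xi\,d\omega\Big)^{1/2}.
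$$

The last integral equals $h_r/(\pi u)$, so $h_r\le(\pi u)^{-1}\int f^2\ell_r\,v_r^\dagger A^{-1}v_r\,d\omega$. At every frequency, $\sum_r\ell_r\,v_r^\dagger A^{-1}v_r={\rm rank}\,A\le M$. Hence

$$
\sum_rh_r\le\frac{M}{\pi u}\int f^2\,d\omega.\tag{S7}
$$

Let $x=W/u$. Two admissible choices of $f$ are:

1. $\pi u(1+x^2/4)$ times the unit-area Lorentzian of full width $u$ centered on the frequency interval.
2. The constant $\pi/(2\arctan2\beta)$ on that interval extended by $\beta u$ at each end, and zero elsewhere.

They prove the second inequality in Eq. (11) with

$$
C(x)=\min\Big\{\big(1+\tfrac{x^2}{4}\big)^2,\ \inf_{\beta>0}\frac{\pi(x+2\beta)}{4\arctan^2(2\beta)}\Big\}.\tag{S8}
$$

For $x\le1$, the first entry is at most $1+x$. For $x\ge1$, the choice $\beta=1$ gives $C\le0.641(x+2)\le1+x$. The second entry always exceeds $x/\pi$, and $\beta=\sqrt x$ shows that $C\sim x/\pi$. Finally, $C(0)=1$, since Eq. (S7) with $N=M=1$ forces $C\ge1$.

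*Mean rate.* The first inequality in Eq. (11) is equivalent to

$$
\tau\ge\frac{(1-h_r)^2}{\Delta_r-\phi(1-h_r)^2}.
$$

The right side is convex and decreasing in $h_r$ on $[0,1]$. Jensen's inequality and $\overline h\le MC/N$ give $\overline\tau\ge1/(\gamma+k_b+\Gamma_*)$. Since $\overline k_{\rm VSC}=k_f(1-k_b\overline\tau)$, Eq. (12) follows.

*Sharpness.* Take $M=1$ and $N\to\infty$ with $N\gamma$ and $Nk_b$ fixed. The ceiling becomes $N\Gamma_*\to2\phi\,C(W/\phi)$.

For $W=0$, Eq. (9) with $\Delta_s=0$ gives $N\Gamma\to2\phi$ as $G\to\infty$. This matches the ceiling.

For the inhomogeneous limit, set $\omega_c=0$, space the $\omega_j$ evenly over $[-W/2,W/2]$, and choose

$$
g_j^2=\frac{W}{\pi N}\sqrt{W^2/4-\omega_j^2}.
$$

Equation (7) applies, and $\sum_jg_j^2/(z-\omega_j)\to z-\sqrt{z^2-W^2/4}$. Now let $\phi,\kappa\to0$. The bracket in Eq. (6) tends to $i\sqrt{W^2/4-\omega_r^2}$, so $N\Gamma\to2W/\pi$ at every interior frequency. The ceiling has the same limit. By bounded convergence, the mean rate approaches the right side of Eq. (12).

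For general $M$, take $M$ independent copies of either system, each with $N/M$ molecules.

## S6. Effect of spectral diffusion and intermolecular coupling

Factor the amplitude decay $e^{-\gamma t/2}$ out of all propagators. Because $\kappa\ge\gamma$, the remaining propagators are contractions. Let $U(t,s)$ and $U^0(t,s)$ be those with and without light–matter coupling, both at $k_b=0$.

Let $P_b$ project onto the molecular states that couple to the cavity, and set $Q=\Pi-P_b$. The rank of $P_b$ is at most $M$. Subtracting the midpoint of the spectrum of $D$ shows that $\|QDP_b\|\le W/2$. The off-diagonal part $QDP_b+P_bDQ$ therefore has trace norm at most $MW$.

By Duhamel's formula, deleting this part changes each of $U$ and $U^0$ by at most $MW(t-s)$ in trace norm. After the deletion, both propagators leave the range of $Q$ and its complement invariant, and they agree on the range of $Q$. Their molecular blocks then differ by an operator of rank at most $M$ and norm at most 2. Thus $\delta_r=U_{rr}-U^0_{rr}$ satisfies

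$$
\sum_r|\delta_r(t,s)|\le\|\Pi(U-U^0)\Pi\|_1\le2M[1+W(t-s)].\tag{S9}
$$

Let $a_r$ and $a_r^0$ be the corresponding $r\to r$ amplitudes with back reaction on molecule $r$ included. Write $(F\circ F')(t,s)=\int_s^tF(t,t')F'(t',s)\,dt'$. Duhamel's formula gives

$$
a_r=U_{rr}-\tfrac{k_b}2\,a_r\circ U_{rr},\qquad a_r^0=U^0_{rr}-\tfrac{k_b}2\,U^0_{rr}\circ a_r^0.
$$

Combining these,

$$
a_r-a_r^0=\delta_r-\tfrac{k_b}{2}\big(a_r\circ\delta_r+\delta_r\circ a_r^0\big)+\tfrac{k_b^2}{4}\,a_r\circ\delta_r\circ a_r^0.
$$

Since $|a_r|,|a_r^0|\le1$, Eq. (S9) yields $\sum_r|a_r-a_r^0|(t,0)\le2M(1+Wt)(1+k_bt/2)^2$. Finally, $Y_r=1-k_b\int_0^\infty e^{-\gamma t}|a_r(t,0)|^2dt$, so

$$
\begin{aligned}
\sum_r\big|Y_r^{\rm VSC}-Y_r^{\rm bare}\big|
&\le4Mk_b\int_0^\infty e^{-\gamma t}(1+Wt)(1+k_bt/2)^2dt\\
&=4M\eta\Big[1+\eta+\tfrac12\eta^2+\frac W\gamma\big(1+2\eta+\tfrac32\eta^2\big)\Big].
\end{aligned}
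$$

The bracket is at most $\frac32(1+\eta)^2(1+W/\gamma)$, which proves Eq. (14).

## S7. Higher excitation manifolds at large $N$

At $2000\ \text{cm}^{-1}$ and 298 K, the thermal occupation is $\bar n\approx6\times10^{-5}$. Ensembles with $N\gtrsim10^4$ therefore contain thermal quanta, and the restriction to one quantum needs justification.

Extend Eq. (1) to bosonic modes, with all damping baths at occupation $\bar n$. Take the reactive jump operators to be $\sqrt{k_f}\,|P\rangle\langle R|\hat a_r^\dagger$ and $\sqrt{k_b}\,|R\rangle\langle P|\hat a_r$, where $R$ and $P$ label reactant and product. Start from the thermal state immediately after a forward jump. Let $Y_{\bar n}(t)$ be the probability of no back reaction up to time $t$. Let $Y(t)=1-k_b\int_0^t\rho_{rr}\,dt'$ be its one-quantum counterpart. We show that, for all $N$ and $M$,

$$
\frac{e^{-\bar nk_bt}}{1+\bar n}\,Y(t)\le Y_{\bar n}(t)\le Y(t).\tag{S10}
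$$

Represent dephasing by classical white frequency noise, and fix one history. Divide time into short steps $dt$. In each step, damping is a beam splitter with a fresh thermal mode. Back reaction is a beam splitter with a fresh vacuum mode, followed by a detector.

This network is passive and linear. By the photocounting formula [15], the probability of no detection is the normally ordered average $\langle{:}\exp(-\hat b^\dagger\mathcal M\hat b){:}\rangle$. Here $\hat b$ collects the initial modes and the thermal bath modes, and $0\le\mathcal M\le1$. Each step detects a fraction $k_b\,dt$ of one normalized mode, so ${\rm tr}\,\mathcal M\le k_bt$. In the continuum limit, the noise average of $\mathcal M_{rr}$ is $1-Y(t)$.

Diagonalize $\mathcal M$. An eigenmode with eigenvalue $\mu$ contributes the factor $\langle(1-\mu)^{\hat n}\rangle$. This equals $(1+\bar n\mu)^{-1}$ for a thermal state, and $(1-\mu)(1+\bar n\mu)^{-2}$ for a thermal state with one quantum added. The added quantum is distributed over the eigenmodes according to their overlaps with $|r\rangle$. The probability of no detection is therefore

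$$
\frac{\langle r|(1-\mathcal M)(1+\bar n\mathcal M)^{-1}|r\rangle}{\det(1+\bar n\mathcal M)}.
$$

The numerator lies between $(1-\mathcal M_{rr})/(1+\bar n)$ and $1-\mathcal M_{rr}$. The determinant lies between 1 and $e^{\bar nk_bt}$. Averaging over the noise proves Eq. (S10).

The function $Y(t)$ exceeds its limit $Y$ by at most $e^{-\min(\gamma,\kappa)t}$. Over this cooling time, the relative thermal correction is of order $\bar n[1+k_b/\min(\gamma,\kappa)]$, however many thermal quanta the ensemble contains.
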